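\documentclass[12pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}
\usepackage[sans]{dsfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\one}{\mathds{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title[A direct Mourre estimate for a dressed electron]
{A Direct Mourre Estimate for a Dressed Electron in Non-relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the limiting absorption principle of Chen, Faupin,
Fr\"ohlich and Sigal for the fiber Hamiltonians of non-relativistic QED. It
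rests on a Mourre estimate for the Hamiltonian itself, and uses neither the
Feshbach-Schur map nor any regularity of the mass shell. It covers all total
momenta $|P|\le p_c$, for any $p_c<1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns a free non-relativistic electron coupled to photons. At
total momentum $P$ the system is described by a Hamiltonian $H(P)$ on Fock
space, defined below. Chen, Faupin, Fr\"ohlich and Sigal \cite{CFFS} proved
that, for $|P|\le1/40$ and weak coupling, $H(P)$ obeys a limiting absorption
principle (LAP) at every energy above $E(P):=\inf\spec H(P)$. The difficulty
lies at energies close to $E(P)$. No infrared regularization is imposed, and
$E(P)$ need not be an eigenvalue (see \cite{HH}).

The proof in \cite{CFFS}, which is the only one we know of, applies a smooth
Feshbach-Schur map to $H(P)$, establishes a Mourre estimate for the resulting
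operator, and returns to $H(P)$ through a transfer theorem of \cite{FGS2}. It
imports two results on the model with an infrared cutoff $\sigma$. One is a
spectral gap of order $\sigma$ (see \cite{CFP}). The other is a bound, uniform
in $\sigma$, on the second derivatives of the ground state energy with respect
to $P$. This bound comes from a renormalization group analysis \cite{Ch} or
from iterative perturbation theory \cite{FP}.

We prove a Mourre estimate for $H(P)$ directly. The Feshbach-Schur map, the
transfer theorem and the derivatives of the ground state energy do not appear,
and the gap is proven in a few lines. Apart from textbook operator theory, the
only result we quote is the abstract theorem of Mourre theory
\cite{Mo,ABG,BGS,Sa}, which is needed in \cite{CFFS} as well.

The closest direct argument is that of Fr\"ohlich, Griesemer and Sigal
\cite{FGS1} for electrons bound to a nucleus. From \cite{FGS1,CFFS} we take the
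comparison with an infrared cutoff Hamiltonian and the generator of dilatations
of soft photons. Bony and Faupin \cite{BF} use this generator by itself as a
conjugate operator for bound electrons. The comparison in \cite{FGS1} relies on
a Pauli-Fierz transformation, which is not available for a free electron. We
shall see that an elementary relative bound can take its place. Our proof of
the gap is a short version of the induction over scales in \cite{Pi,CFP,AFGG}.
The main new step is the commutator inequality \eqref{eq:key-intro} below.

\medskip
\noindent\textbf{Definition of the model}\\
Let $\F$ be the symmetric Fock space over
$\mathrm{L}^2(\mathbb{R}^3\times\{1,2\})$, with vacuum $\Omega$. We write
$\d\Gamma$ for second quantization and set
\[
H_f:=\d\Gamma(|k|),\qquad P_f:=\d\Gamma(k),\qquad
\Phi(f):=\tfrac1{\sqrt2}\big(a^*(f)+a(f)\big).
\]
The form factor is
\[
h(k,\ell):=\kappa^\Lambda(k)\,|k|^{-1/2}\,\varepsilon_\ell(k),\qquad \ell=1,2,
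\]
where the ultraviolet cutoff $\kappa^\Lambda$ is smooth, takes values in
$[0,1]$, and is supported in $\{|k|\le\Lambda\}$. The polarization vectors
$\varepsilon_\ell(k)$ are real, orthonormal and perpendicular to $k$. As usual,
they depend only on $k/|k|$. (This convention is explicit in \cite{FGS1}, and
tacit in \cite{CFFS}, where $h$ is differentiated along rays.) With $\alpha$
the fine structure constant and $g:=\alpha^{1/2}$, the fiber Hamiltonian is
\begin{equation}
H(P):=\tfrac12v^2+H_f,\qquad v:=P-P_f-g\Phi(h).
\end{equation}
For small $\alpha$, the Kato-Rellich theorem shows that $H(P)$ is self-adjoint
on $D(P_f^2+H_f)$, and that $\D:=\bigcap_nD(H_f^n)$ is a core. The same holds
for the cutoff Hamiltonians of Section~\ref{sec:decomp}. (The relative bound
needed is the case $\sigma=\Lambda$ of \eqref{eq:relbound}, which is an
estimate in terms of the free Hamiltonian.)

\medskip
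\noindent\textbf{Main results}\\
Let $y:=\i\nabla_k$ and $\langle y\rangle:=(1+y^2)^{1/2}$. Given an interval
$J$, let $J_\pm$ be the set of $z\in\mathbb{C}$ with $\Re z\in J$ and
$0<\pm\Im z\le1$.

\begin{theorem}\label{thm:main}
Let $0<p_c<1$. There is $\alpha_0>0$ with the following property. If
$|P|\le p_c$, $0\le\alpha\le\alpha_0$, $1/2<s\le1$, and
$J\subset(E(P),\infty)$ is a compact interval, then
\begin{equation}\label{eq:LAP}
\sup_{z\in J_\pm}\big\|(\d\Gamma(\langle y\rangle)+1)^{-s}[H(P)-z]^{-1}
(\d\Gamma(\langle y\rangle)+1)^{-s}\big\|
\le\frac{C}{\operatorname{dist}(E(P),J)}.
\end{equation}
For given $p_c$ and $\kappa^\Lambda$, the constant $C$ depends only on $s$ and
on an upper bound for $J$. Furthermore, the boundary values
\[
J\ni\lambda\mapsto(\d\Gamma(\langle y\rangle)+1)^{-s}
[H(P)-\lambda\pm\i0]^{-1}(\d\Gamma(\langle y\rangle)+1)^{-s}
\]
exist and are uniformly H\"older continuous of order $s-1/2$ in operator norm.
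\end{theorem}

For $p_c=1/40$ this is \cite[Theorem 1.1]{CFFS}, together with the bound on the
constant stated after that theorem. By \cite[Sections XIII.6--7]{RS} it has
the following consequence, which says that at these energies photons leave the
vicinity of the electron.

\begin{corollary}
Under the same assumptions, $H(P)$ has purely absolutely continuous spectrum
in $(E(P),\infty)$, and for all $\psi\in\F$,
\[
\int_{\mathbb{R}}\big\|(\d\Gamma(\langle y\rangle)+1)^{-s}e^{-\i tH(P)}
\one_J(H(P))\psi\big\|^2\,\d t\le C_{J,s}\|\psi\|^2 .
\]
\end{corollary}

\medskip
\noindent\textbf{Strategy of the proof}\\
We omit $P$ from the notation. Fix $\sigma>0$, call a photon \emph{soft} if
$|k|<\sigma$, and let $B^\sigma$ generate dilatations of the soft photons. We
show that $[H,\i B^\sigma]$ is positive at energies in
\begin{equation}\label{eq:Jsigma}
J_\sigma:=E+(\theta\sigma,2\theta\sigma),
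\end{equation}
where $\theta$ is a small constant. These intervals cover $(E,\infty)$.

Let $H_\sigma$ be the Hamiltonian in which the soft photons are removed from
the vector potential, $E_\sigma$ its ground state energy, and $K_\sigma$ the
Hamiltonian in which they are removed altogether. On $J_\sigma$, replacing $H$
by $H_\sigma$ costs only $O(g\sigma)$. Now $H_\sigma$ is a convex function of a
common factor multiplying all soft momenta, and it equals $K_\sigma$ when this
factor is zero. On states of small soft energy, this gives
\[
[H_\sigma,\i B^\sigma]\ge H_\sigma-K_\sigma
=(H_\sigma-E_\sigma)-(K_\sigma-E_\sigma).
\]
The last term is of second order. Indeed, the gap of $K_\sigma$ bounds it by
$C\sigma^{-1}(K_\sigma-E_\sigma)^2$, and on the same states
$(K_\sigma-E_\sigma)^2\le C(H_\sigma-E_\sigma)^2$. For bounded $\sigma$ we
arrive at
\begin{equation}\label{eq:key-intro}
[H_\sigma,\i B^\sigma]\ge(H_\sigma-E_\sigma)-C\sigma^{-1}(H_\sigma-E_\sigma)^2 .
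\end{equation}
The right side is positive when $H_\sigma-E_\sigma$ is of size $\theta\sigma$
with $\theta$ small. Large values of $\sigma$ are handled by a direct
computation.

\medskip
\noindent\textbf{Organization of the paper}\\
Section~\ref{sec:away} defines $B^\sigma$ and treats large $\sigma$.
Section~\ref{sec:decomp} contains three lemmata on $H_\sigma$. In
Section~\ref{sec:near} we prove \eqref{eq:key-intro} and
Theorem~\ref{thm:main}. Appendix~\ref{app:tech} supplies two standard Fock
space bounds and the regularity of $H$ with respect to $B^\sigma$.
Appendix~\ref{app:mourre} states the abstract theorem that we use.

Unless stated otherwise, constants $C$ depend only on $p_c$ and the cutoff
functions, and never on $\alpha$, $P$ or $\sigma$. We always assume that
$|P|\le p_c$ and $\alpha\le\alpha_0$, and we decrease $\alpha_0$ finitely many
times. Computations are made on $\D$, and the resulting bounds extend to $D(H)$
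by continuity. Norms and inner products involving vector operators include a
sum over the three components.

\section{Mourre estimate away from the ground state energy}\label{sec:away}

Fix $\chi\in\mathrm{C}_0^\infty(\{|k|<1\};[0,1])$ with $\chi(k)=1$ for
$|k|\le1/2$. For $\sigma>0$ let
\begin{equation}
V(k):=\chi(k/\sigma)\,k,\qquad
b^\sigma:=\tfrac{\i}{2}(V\cdot\nabla_k+\nabla_k\cdot V),\qquad
B^\sigma:=\d\Gamma(b^\sigma).
\end{equation}
Thus $b^\sigma$ is the self-adjoint generator of the unitary group induced by
the flow of $V$. It differentiates only along rays, on which
$\varepsilon_\ell$ is constant. Hence
\begin{equation}\label{eq:bh}
|(b^\sigma)^nh|\le C_n|k|^{-1/2}\one_{|k|\le\min(\sigma,\Lambda)},
\qquad n\ge1,
\end{equation}
and $f:=\i b^\sigma h$ is real and perpendicular to $k$. We also set
\[
M:=\d\Gamma(|V|),\qquad Q:=\d\Gamma(V).
\]
Formally, $[H_f,\i B^\sigma]=M$ and $[v,\i B^\sigma]=-Q+g\Phi(f)$. The next
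lemma justifies the resulting formula for $[H,\i B^\sigma]$. It is proven in
Appendix~\ref{app:tech}.

\begin{lemma}\label{lm:C2}
For every $\sigma>0$, $H$ is of class $\mathrm{C}^2(B^\sigma)$, and for
$\psi\in D(H)$,
\begin{equation}\label{eq:comm}
\langle\psi,[H,\i B^\sigma]\psi\rangle
=\langle\psi,M\psi\rangle-\Re\langle v\psi,(Q-g\Phi(f))\psi\rangle .
\end{equation}
The first two commutators of $(H-E+\sigma)^{-1}$ with $B^\sigma$ have norm at
most $C(1+\sigma^{-1})$.
\end{lemma}

Let $\sigma_1:=2\Lambda+2$. For $\sigma\ge\sigma_1$ the cutoff in $B^\sigma$
plays no role, and we can argue as in \cite[Theorem 2.1]{CFFS}.

\begin{theorem}\label{thm:away}
For every $\theta\in(0,1/8]$ there is $\alpha_0>0$ such that, for
$\alpha\le\alpha_0$ and $\sigma\ge\sigma_1$,
\begin{equation}\label{eq:mourre}
\one_{J_\sigma}(H)[H,\i B^\sigma]\one_{J_\sigma}(H)
\ge\tfrac12\theta\sigma\,\one_{J_\sigma}(H).
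\end{equation}
\end{theorem}

\begin{proof}
We have $|E-P^2/2|\le Cg$ (Lemma~\ref{lm:compare} below, with $\tau=0$ and
$\sigma=\Lambda$). In particular $\sup J_\sigma\le1/2+\sigma/4<\sigma/2$.
Since $\sigma/2>\Lambda$, the states containing a photon with
$|k|\ge\sigma/2$ form a reducing subspace for $H$. On this subspace
$H\ge H_f\ge\sigma/2$. Hence a unit vector
$\psi\in\operatorname{Ran}\one_{J_\sigma}(H)$ contains no such photon, so that
\[
M\psi=H_f\psi,\qquad Q\psi=P_f\psi=(P-v-g\Phi(h))\psi .
\]
We insert this into \eqref{eq:comm}, and use $P\cdot v\le\frac12(P^2+v^2)$,
\eqref{eq:bh}, and Lemma~\ref{lm:field} with $\gamma=\Lambda$:
\begin{align*}
\langle\psi,[H,\i B^\sigma]\psi\rangle
&=\langle\psi,(H_f+v^2-P\cdot v)\psi\rangle
  +g\Re\langle v\psi,\Phi(h+f)\psi\rangle\\
&\ge\langle\psi,(H-\tfrac12P^2)\psi\rangle-Cg\langle\psi,(H+1)\psi\rangle
\ge(\theta-Cg)\sigma .
\end{align*}
This proves \eqref{eq:mourre} for small $\alpha$.
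\end{proof}

\section{Low energy decomposition}\label{sec:decomp}

For $\sigma\ge0$ we define
\begin{gather*}
v_\sigma:=P-P_f-g\Phi(\one_{|k|\ge\sigma}h),\qquad
H_\sigma:=\tfrac12v_\sigma^2+H_f,\\
E_\sigma:=\inf\spec H_\sigma,\qquad X_\sigma:=H_\sigma-E_\sigma,\qquad
X:=X_0=H-E .
\end{gather*}
If $\sigma\ge\Lambda$, then $H_\sigma=\frac12(P-P_f)^2+H_f$ is the free
Hamiltonian, and
\begin{equation}\label{eq:free}
E_\sigma=\tfrac12P^2,\qquad X_\sigma\ge(1-|P|)H_f .
\end{equation}

For $\sigma>0$ we write $\F=\F_\sigma\otimes\F^\sigma$, where the factors are
the Fock spaces over $\{|k|\ge\sigma\}$ and $\{|k|<\sigma\}$. The energy and
the momentum of the soft photons are
\[
T:=\d\Gamma(|k|\one_{|k|<\sigma}),\qquad p:=\d\Gamma(k\one_{|k|<\sigma}).
\]
The operators $T$, $p$, $M$ and $Q$ act by multiplication on $\F^\sigma$. They
commute with $v_\sigma$ and $H_\sigma$, and satisfy $|p|\le T$ and
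$|Q|\le M\le T$.

We identify $\F_\sigma$ with $\F_\sigma\otimes\Omega=\operatorname{Ker}T$. Let
$K_\sigma$ be the restriction of $H_\sigma$ to this reducing subspace. We use
the same symbol for $K_\sigma\otimes\one$, so that
\begin{equation}\label{eq:K}
K_\sigma=\tfrac12(v_\sigma+p)^2+H_f-T .
\end{equation}
Finally, let $\nu:=(1-p_c^2)/4$. Our first lemma is a variant of
\cite[Lemmata A.3, A.4]{CFFS}.

\begin{lemma}\label{lm:soft}
For all $\sigma>0$, we have $E_\sigma=\inf\spec K_\sigma\le1/2$ and
$X_\sigma\ge\nu T$.
\end{lemma}

\begin{proof}
Let $e:=\inf\spec K_\sigma$. Taking the vacuum as a trial state gives
$e\le P^2/2+C\alpha\le1/2-\nu$. The operator $u:=v_\sigma+p$ acts on
$\F_\sigma$ only and satisfies $u^2\le2K_\sigma$. We may treat $T$ and $p$ as
numbers. Then $u\cdot p\le\frac12T(1+u^2)\le T(\frac12+K_\sigma)$, and hence
\[
H_\sigma=K_\sigma+T-u\cdot p+\tfrac12p^2\ge(1-T)K_\sigma+\tfrac12T .
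\]
For $T\le1$ the right side is at least $e+(\frac12-e)T\ge e+\nu T$. For $T>1$
we simply use $H_\sigma\ge T\ge e+\nu T$. Thus $H_\sigma\ge e+\nu T$. Since
$K_\sigma$ is a restriction of $H_\sigma$, it follows that $E_\sigma=e$.
\end{proof}

Next we show that the interaction with the soft photons is small relative to
$X_\sigma+\sigma$, uniformly in $\sigma$.

\begin{lemma}\label{lm:compare}
For $\sigma>0$ and $0\le\tau\le\sigma$, we have
$|E_\tau-E_\sigma|\le Cg\sigma$ and
\begin{equation}\label{eq:compare}
\|(X_\tau-X_\sigma)\psi\|\le Cg\|(X_\sigma+\sigma)\psi\|,\qquad
\pm(X_\tau-X_\sigma)\le Cg(X_\sigma+\sigma).
\end{equation}
\end{lemma}

\begin{proof}
Since $H_\sigma=H_\Lambda$ for $\sigma\ge\Lambda$, we may assume that
$\sigma\le\Lambda$. Let $A':=\Phi(\one_{\tau\le|k|<\sigma}h)$. As $k\cdot h=0$,
we have $v_\sigma\cdot A'=A'\cdot v_\sigma$, and so
\[
H_\tau-H_\sigma=-gA'\cdot v_\sigma+\tfrac12g^2(A')^2 .
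\]
Lemma~\ref{lm:field} with $\gamma=\sigma$, together with
$v_\sigma^2\le2H_\sigma$, gives
\[
\|A'\cdot v_\sigma\psi\|\le C\|(\sigma H_\sigma)^{1/2}(T+\sigma)^{1/2}\psi\|,
\qquad\|(A')^2\psi\|\le C\sigma\|(T+\sigma)\psi\| .
\]
By Lemma~\ref{lm:soft}, both $\sigma H_\sigma$ and $T+\sigma$ are at most
$C(X_\sigma+\sigma)$. These three operators commute. Therefore
\begin{equation}\label{eq:relbound}
\|(H_\tau-H_\sigma)\psi\|\le Cg\|(X_\sigma+\sigma)\psi\| .
\end{equation}
Since $H_\tau-H_\sigma$ is symmetric, interpolation yields
$\pm(H_\tau-H_\sigma)\le Cg(X_\sigma+\sigma)$, that is,
\[
(1-Cg)X_\sigma-Cg\sigma\le H_\tau-E_\sigma\le(1+Cg)X_\sigma+Cg\sigma .
\]
Comparing the infima of the spectra, we get $|E_\tau-E_\sigma|\le Cg\sigma$,
and \eqref{eq:compare} follows.
\end{proof}

For $\tau=0$ and small $\alpha$, the two lemmata imply that
\begin{equation}\label{eq:T}
\nu\|(T+\sigma)\psi\|\le\|(X_\sigma+\sigma)\psi\|\le2\|(X+\sigma)\psi\| .
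\end{equation}
For $\tau=\sigma/2$ they give the gap.

\begin{lemma}\label{lm:gap}
For all $\sigma>0$, $K_\sigma$ has no spectrum in
$(E_\sigma,E_\sigma+\nu\sigma/2)$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:gap}
\langle\psi,X_\sigma\psi\rangle\ge\tfrac12\nu\sigma\|\psi\|^2
\qquad\text{for all }\psi\in\F_\sigma\cap D(H)\text{ with }\psi\perp\Omega .
\end{equation}
For $\sigma\ge\Lambda$ this follows from \eqref{eq:free}. It is therefore
enough to pass from $\sigma$ to $\sigma/2$.

Let $\psi\in\F_{\sigma/2}\cap D(H)$ be a unit vector orthogonal to $\Omega$.
Write $\psi=\psi_0+\psi_1$, with $\psi_0\in\F_\sigma$ and
$\psi_1\perp\F_\sigma$. Then \eqref{eq:gap} applies to $\psi_0$. The vector
$\psi_1$ contains a photon with $\sigma/2\le|k|<\sigma$, so it lies in the
subspace where $T\ge\sigma/2$. By Lemma~\ref{lm:soft},
$X_\sigma\ge\nu\sigma/2$ there. As $\F_\sigma$ reduces $X_\sigma$, we obtain
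$\langle\psi,X_\sigma\psi\rangle\ge\nu\sigma/2$. By \eqref{eq:compare},
\[
\langle\psi,X_{\sigma/2}\psi\rangle
\ge(1-Cg)\tfrac12\nu\sigma-Cg\sigma\ge\tfrac14\nu\sigma
\]
for $\alpha\le\alpha_0$, with $\alpha_0$ independent of $\sigma$. This proves
the claim.

By \eqref{eq:gap}, the spectral subspace of $K_\sigma$ in $\F_\sigma$ below
$E_\sigma+\nu\sigma/2$ has dimension at most one. Since
$E_\sigma\in\spec K_\sigma$, the lemma follows.
\end{proof}

\section{Mourre estimate near the ground state energy}\label{sec:near}

We now treat the remaining values of $\sigma$.

\begin{theorem}\label{thm:near}
There are $\theta\in(0,1/8]$ and $\alpha_0>0$ such that the Mourre estimate
\eqref{eq:mourre} holds for $\alpha\le\alpha_0$ and $0<\sigma\le\sigma_1$.
\end{theorem}

Let us first deduce the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\theta$ from Theorem~\ref{thm:near}, and take $\alpha_0$ so small that
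Theorem~\ref{thm:away} applies too. Then, for every $\sigma>0$, the operator
$S:=X/\sigma$ satisfies a Mourre estimate with respect to $B^\sigma$ on
$(\theta,2\theta)$, with constant $\theta/2$. By Lemma~\ref{lm:C2},
$S\in\mathrm{C}^2(B^\sigma)$, and the first two commutators of $(S+1)^{-1}$
with $B^\sigma$ are bounded by $C(1+\sigma)$. Hence Theorem~\ref{thm:abstract}
applies, uniformly in $\alpha$, $P$ and $\sigma\le\theta^{-1}\sup J$.

Given $\lambda_0\in J$, choose $\sigma$ so that
$\lambda_0=E+\frac32\theta\sigma$. We have
$[H-z]^{-1}=\sigma^{-1}[S-(z-E)/\sigma]^{-1}$. It follows that
\[
\big\|\langle B^\sigma\rangle^{-s}[H-z]^{-1}\langle B^\sigma\rangle^{-s}\big\|
\le C\sigma^{-1}\qquad
\text{for }|\Re z-\lambda_0|\le\tfrac14\theta\sigma,\ \Im z\ne0,
\]
with $C$ as in the statement. It also follows that the boundary values on this
interval exist and are H\"older continuous of order $s-1/2$. By
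Lemma~\ref{lm:weight}, both assertions remain true with the weight
$(\d\Gamma(\langle y\rangle)+1)^{-s}$. As
$\sigma\ge\operatorname{dist}(E,J)$, this proves \eqref{eq:LAP}. The interiors
of finitely many of these intervals cover $J$, which gives the uniform H\"older
continuity.
\end{proof}

Theorem~\ref{thm:near} rests on the following precise form of
\eqref{eq:key-intro}.

\begin{lemma}\label{lm:key}
There is a constant $C_1$ such that, for $0<\sigma\le\sigma_1$ and
$\psi\in D(H)$,
\begin{equation}\label{eq:key}
\langle\psi,M\psi\rangle-\Re\langle v_\sigma\psi,Q\psi\rangle
\ge\langle\psi,X_\sigma\psi\rangle-C_1\sigma^{-1}\|X_\sigma\psi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
All operators in \eqref{eq:key} commute with $T$, so we may treat the subspaces
$T\le\sigma/2$ and $T>\sigma/2$ separately. By Lemma~\ref{lm:soft},
\begin{equation}\label{eq:two}
\|T\psi\|\le C\|X_\sigma\psi\|,\qquad
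\|v_\sigma\psi\|\le C\|(X_\sigma+1)\psi\| .
\end{equation}

Suppose first that $\psi=\one_{T\le\sigma/2}\psi$. Then every soft photon in
$\psi$ has $|k|\le\sigma/2$, so that $M\psi=T\psi$ and $Q\psi=p\psi$. By
\eqref{eq:K},
\begin{equation}\label{eq:identity}
T-v_\sigma\cdot p=X_\sigma-(K_\sigma-E_\sigma)+\tfrac12p^2 .
\end{equation}
We use this identity twice. First, since $p^2\ge0$, it shows that the left
side of \eqref{eq:key} is at least
$\langle\psi,X_\sigma\psi\rangle-\langle\psi,(K_\sigma-E_\sigma)\psi\rangle$.
Second, together with \eqref{eq:two} and $|p|\le T\le\sigma_1$, it gives
\[
\|(K_\sigma-E_\sigma)\psi\|
\le\|X_\sigma\psi\|+C\|(X_\sigma+1)T\psi\|\le C\|X_\sigma\psi\| .
\]
Hence, by Lemma~\ref{lm:gap},
\[
\langle\psi,(K_\sigma-E_\sigma)\psi\rangle
\le\frac{2}{\nu\sigma}\|(K_\sigma-E_\sigma)\psi\|^2
\le C\sigma^{-1}\|X_\sigma\psi\|^2,
\]
and \eqref{eq:key} follows.

Suppose next that $\psi=\one_{T>\sigma/2}\psi$. On this subspace
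$X_\sigma\ge\nu\sigma/2$. Thus \eqref{eq:two} gives
\[
\|\psi\|+\|v_\sigma\psi\|\le C\sigma^{-1}\|X_\sigma\psi\|,\qquad
\|Q\psi\|\le C\|X_\sigma\psi\| .
\]
Both $|\langle v_\sigma\psi,Q\psi\rangle|$ and
$\langle\psi,X_\sigma\psi\rangle$ are therefore at most
$C\sigma^{-1}\|X_\sigma\psi\|^2$. Since $M\ge0$, \eqref{eq:key} holds in this
case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Set $\theta:=\min\{1/8,1/(16C_1)\}$, and let
$\psi\in\operatorname{Ran}\one_{J_\sigma}(H)$ be a unit vector. Then
$\langle\psi,X\psi\rangle\ge\theta\sigma$, $\|X\psi\|\le2\theta\sigma$ and
$\|v\psi\|\le C$. By \eqref{eq:compare} and \eqref{eq:T},
\[
\|(X-X_\sigma)\psi\|\le Cg\sigma,\qquad\|(T+\sigma)\psi\|\le C\sigma .
\]
By Lemma~\ref{lm:field} and \eqref{eq:bh}, the second bound implies
\[
\|Q\psi\|+\|\Phi(f)\psi\|\le C\sigma,\qquad\|(v-v_\sigma)\psi\|\le Cg\sigma .
\]
Thus the right side of \eqref{eq:comm} differs from the left side of
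\eqref{eq:key} by at most $Cg\sigma$. We conclude that
\begin{align*}
\langle\psi,[H,\i B^\sigma]\psi\rangle
&\ge\langle\psi,X_\sigma\psi\rangle-C_1\sigma^{-1}\|X_\sigma\psi\|^2-Cg\sigma\\
&\ge(\theta-4C_1\theta^2-Cg)\sigma\ge\tfrac12\theta\sigma
\end{align*}
for small $\alpha$.
\end{proof}

\appendix

\section{Technical estimates}\label{app:tech}

The first two lemmata are standard (see for instance \cite{GGM} for bounds of
this kind). We include their proofs.

\begin{lemma}\label{lm:field}
Let $\gamma>0$ and $|w(k,\ell)|\le|k|^{-1/2}\one_{|k|\le\gamma}$. Let $L$ be
either $H_f$ or $\d\Gamma(|k|\one_{|k|<\gamma})$. Then, for $r\ge0$,
\[
\|(L+\gamma)^r\Phi(w)\psi\|\le C_r\gamma^{1/2}\|(L+\gamma)^{r+1/2}\psi\| .
\]
\end{lemma}

\begin{proof}
We have $\||k|^{-1/2}w\|^2\le8\pi\gamma$ and $\|w\|^2\le4\pi\gamma^2$. The case
$r=0$ thus follows from the Schwarz inequality
$\|a(w)\psi\|\le\||k|^{-1/2}w\|\,\|L^{1/2}\psi\|$ and from
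$\|a^*(w)\psi\|^2=\|a(w)\psi\|^2+\|w\|^2\|\psi\|^2$. For general $r$, let
$\Pi_n:=\one_{[n\gamma,(n+1)\gamma)}(L)$. Since $\Phi(w)$ changes $L$ by at
most $\gamma$, we have $\Pi_m\Phi(w)\Pi_n=0$ for $|m-n|>1$. It remains to apply
the case $r=0$ to each $\Pi_n\psi$ and to sum the squares.
\end{proof}

\begin{lemma}\label{lm:weight}
For $0\le s\le1$,
$\|\langle B^\sigma\rangle^s(\d\Gamma(\langle y\rangle)+1)^{-s}\|
\le C(1+\sigma)$.
\end{lemma}

\begin{proof}
Write $b:=b^\sigma=V\cdot y+\frac{\i}{2}\operatorname{div}V$ and
$Y:=\langle y\rangle$. Then $b^2\le c^2Y^2$ with $c=C(1+\sigma)$. By
interpolation, $\|Y^{-1/2}bY^{-1/2}\|\le c$. On the $n$-photon sector these two
bounds give $b_ib_j\le c^2Y_iY_j$, for $i=j$ and for $i\ne j$ respectively.
Summing over $i$ and $j$, we get $(B^\sigma)^2\le c^2\d\Gamma(Y)^2$. This is
the case $s=1$, and the other cases follow by interpolation.
\end{proof}

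It remains to prove Lemma~\ref{lm:C2}. A similar result for the massive Nelson
model is proven in \cite{MR}. We work in the spaces $\G_n:=D(H_f^n)$, so that
we need no invariance of $D(H)$ under $e^{\i tB^\sigma}$.

\begin{proof}[Proof of Lemma~\ref{lm:C2}]
Let $R:=(X+\sigma)^{-1}$, $b:=b^\sigma$ and $B:=B^\sigma$.

\emph{Step 1: $R$ is bounded on each $\G_n$.} We have
\[
e^{\i tH_f}He^{-\i tH_f}
=H_\Lambda-g\Phi(e^{\i t|k|}h)\cdot(P-P_f)+\tfrac12g^2\Phi(e^{\i t|k|}h)^2 .
\]
By Lemma~\ref{lm:field}, this is a smooth function of $t$ with values in
$\mathcal{B}(D(H),\F)$. Hence $e^{\i tH_f}Re^{-\i tH_f}$ is smooth in norm. A
vector $\psi$ lies in $\G_n$ if and only if $t\mapsto e^{\i tH_f}\psi$ is of
class $\mathrm{C}^n$. So $R\G_n\subset\G_n$, and the closed graph theorem
applies.

\emph{Step 2: differentiation on $\D$.} The flow of $V$ has the form
$\phi_t(k)=\rho_t(k)k$. The scalar $\rho_t(k)$ is smooth in $(t,k)$, lies
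between $e^{-|t|}$ and $e^{|t|}$, and equals $1$ for $|k|\ge\sigma$. Moreover
$e^{-\i tb}w=(\det\nabla\phi_t)^{1/2}\,w\circ\phi_t$. Writing
$Z(t):=e^{-\i tB}Ze^{\i tB}$ for an operator $Z$, we find
\[
H_f(t)=\d\Gamma(\rho_t|k|),\qquad
v(t)=P-\d\Gamma(\rho_tk)-g\Phi(e^{-\i tb}h).
\]
The first formula shows that $e^{\i tB}$ is bounded on each $\G_n$, locally
uniformly in $t$. By Step~1, so is $R(t)$. By \eqref{eq:bh} and
Lemma~\ref{lm:field}, $H_f(t)$ and $v(t)$ are smooth with values in
$\mathcal{B}(\G_{n+1},\G_n)$. Thus $H(t)$ is smooth with values in
$\mathcal{B}(\G_{n+2},\G_n)$, for every $n$. On $\D$ we have
\[
R(t)-R(t')=-R(t)\big(H(t)-H(t')\big)R(t').
\]
It follows that, for $\psi\in\D$, the map $t\mapsto R(t)\psi$ is smooth in each
$\G_n$. With dots denoting derivatives at $t=0$, we obtain on $\D$
\begin{equation}\label{eq:Rdot}
\dot R=-R\dot HR,\qquad\ddot R=2R\dot HR\dot HR-R\ddot HR .
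\end{equation}

\emph{Step 3: bounds.} We have $\dot H_f=M$ and $\dot v=-Q+g\Phi(f)$. Since $h$
and $f$ are real and perpendicular to $k$, $\sum_j[v_j,\dot v_j]=0$. Therefore
\[
\dot H=M+v\cdot\dot v,\qquad
\ddot H=\ddot H_f+\dot v^2+\tfrac12(v\cdot\ddot v+\ddot v\cdot v).
\]
The functions $\dot\rho=\chi(k/\sigma)$ and
$\ddot\rho=\dot\rho^2+V\cdot\nabla\dot\rho$ are bounded uniformly in $\sigma$,
and vanish for $|k|\ge\sigma$. Together with \eqref{eq:bh} and
Lemma~\ref{lm:field}, this gives $\|Z\psi\|\le C\|(T+\sigma)\psi\|$ for each of
$Z=M,\ddot H_f,\dot v,\ddot v$. By \eqref{eq:T}, $\|ZR\|\le C$.

Let $\beta:=(1+\sigma^{-1})^{1/2}$. Since $v^2\le2H$, we have
$\|R^{1/2}\|+\|vR^{1/2}\|\le C\beta$. Hence
\[
\|R^{1/2}\dot HR\|\le C\beta,\qquad\|R\ddot HR\|\le C\beta^2 .
\]
By \eqref{eq:Rdot}, $\dot R$ and $\ddot R$ extend to operators of norm at most
$C\beta^2$. The derivatives of $R(t)$ at any other $t$ are their conjugates by
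$e^{\i tB}$. As $\D$ is dense, $R(t)$ is strongly of class $\mathrm{C}^2$ on
all of $\F$.

Finally, \eqref{eq:Rdot} identifies $[H,\i B]$ with $\dot H$ on $R\D=\D$. This
is \eqref{eq:comm} for $\psi\in\D$. Both sides of \eqref{eq:comm} are
continuous on $D(H)$, which completes the proof.
\end{proof}

\section{The conjugate operator method}\label{app:mourre}

Let $S\ge0$ and $B$ be self-adjoint operators on a Hilbert space. One says that
$S$ is of class $\mathrm{C}^2(B)$ if $t\mapsto e^{-\i tB}(S+1)^{-1}e^{\i tB}$
is strongly of class $\mathrm{C}^2$. The derivative at $t=0$ is then
$-(S+1)^{-1}[S,\i B](S+1)^{-1}$, where $[S,\i B]$ is a continuous quadratic
form on $D(S)$. Any other resolvent of $S$ may be used instead
\cite[Section 6.2]{ABG}.

\begin{theorem}\label{thm:abstract}
Let $S\in\mathrm{C}^2(B)$. Suppose that
$\one_I(S)[S,\i B]\one_I(S)\ge c\,\one_I(S)$ for a bounded open interval $I$
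and some $c>0$. Let $I'\subset I$ be a compact interval and let $1/2<s\le1$.
Then $\langle B\rangle^{-s}[S-z]^{-1}\langle B\rangle^{-s}$ is uniformly
bounded for $\Re z\in I'$, $\Im z\ne0$. Its boundary values on $I'$ from
either half-plane exist and are H\"older continuous of order $s-1/2$ in
operator norm.
\end{theorem}

This is Mourre's theorem \cite{Mo} in the form of \cite[Chapter 7]{ABG}, with
the optimal H\"older exponent from \cite{BGS,Sa}. The last two papers assume
the regularity $\mathcal{C}^{s+1/2}(B)$, which for $s\le1$ is weaker than
$\mathrm{C}^2(B)$.

The bounds are uniform over any family of pairs $(S,B)$ that share $I$, $c$,
and a bound on the first two commutators of $(S+1)^{-1}$ with $B$. Indeed, the
direct sum of any sequence of such pairs satisfies the hypotheses of the
theorem. This uniformity is combined with rescaling in the same way in
\cite{BF}. We need it only for the form of the constant in \eqref{eq:LAP}.

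\end{document}
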